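\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathcal}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\nm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\Cl}{\mathcal{C}_{\mathrm{left}}}
\newcommand{\Cr}{\mathcal{C}_{\mathrm{right}}}
\DeclareMathOperator{\Comp}{Comp}
\DeclareMathOperator{\Incomp}{Incomp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

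\title[Singularity of discrete random matrices: a short proof]{A short proof of the singularity asymptotics for discrete random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an $n\times n$ matrix of independent copies of a finitely supported real random variable which is not uniform on its support. Jain, Sah, and Sawhney proved that its singularity is asymptotically explained by zero rows or columns and by pairs of rows or columns that agree up to sign. We give a short proof of their theorem, including the exponentially small relative error and the bound on the least singular value. The same argument gives their sharp exponential rate for uniform distributions. There are two simplifications.
\begin{itemize}
\item Inversion of randomness follows from one moment of fixed order and the positivity of the Gaussian characteristic function.
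\item The sharp analysis of structured vectors is replaced by a symmetry between rows and columns and a finite union bound.
\end{itemize}
The only outside results used, beyond textbook facts, are the inequalities of Hoeffding and of Kolmogorov--L\'evy--Rogozin.
\end{abstract}

\maketitle

\section{Introduction}

Call a real random variable $\xi$ \emph{discrete} if it is non-constant and takes finitely many values, and write $M=M_n(\xi)$ for the $n\times n$ matrix filled with independent copies of $\xi$. This matrix is certainly singular if it has a zero row or column, or two rows or two columns that agree up to sign. We denote the union of these events by $\mc T$. With $\mc E_v=\{Mv=0\}$, the union bound gives
\begin{equation}\label{eq:trivial}
\PP[\mc T]\le 2n\PP[\mc E_{e_1}]+n(n-1)\big(\PP[\mc E_{e_1-e_2}]+\PP[\mc E_{e_1+e_2}]\big).
\end{equation}
It was long conjectured that all other causes of singularity are negligible in comparison. For non-uniform distributions, Jain, Sah, and Sawhney \cite{JSS} proved this in the following strong form, where $s_n(M)=\min_{\nm{x}_2=1}\nm{Mx}_2$. The purpose of this paper is to give a short proof of their result.

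\begin{theorem}[{\cite[Theorem 1.2]{JSS}}]\label{thm:exact}
Suppose that $\xi$ is discrete and not uniform on its support. Then there are $c_\xi,C_\xi>0$ such that, for $n$ sufficiently large and every $t\ge0$,
\[
\PP[s_n(M)\le t/\sqrt n]\le C_\xi t+2n\PP[\mc E_{e_1}]+\big(1+O(e^{-c_\xi n})\big)\,n(n-1)\big(\PP[\mc E_{e_1-e_2}]+\PP[\mc E_{e_1+e_2}]\big).
\]
\end{theorem}

At $t=0$ there is a matching lower bound.

\begin{corollary}[{\cite[Corollary 1.3]{JSS}}]\label{cor:exact}
Under the same hypothesis, for some $c_\xi>0$,
\[
\PP[\det M=0]=2n\PP[\mc E_{e_1}]+\big(1+O(e^{-c_\xi n})\big)\,n(n-1)\big(\PP[\mc E_{e_1-e_2}]+\PP[\mc E_{e_1+e_2}]\big).
\]
\end{corollary}

Non-uniformity enters only in the last lines of the proof. Without it we recover the second main result of \cite{JSS}, which contains Tikhomirov's bound $(1/2+o(1))^n$ for random sign matrices \cite{Tik}.

\begin{theorem}[{\cite[Theorem 1.4]{JSS}}]\label{thm:approx}
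For every discrete $\xi$ there is $C_\xi>0$ such that, for each fixed $\eta>0$, for $n$ sufficiently large and every $t\ge0$,
\[
\PP[s_n(M)\le t/\sqrt n]\le C_\xi t+2n\PP[\mc E_{e_1}]+(1+\eta)^n\PP[\mc E_{e_1-e_2}].
\]
\end{theorem}

\subsection{Previous work}
For unbiased Bernoulli entries, Koml\'os \cite{Kom} showed that the singularity probability tends to zero, and Kahn, Koml\'os, and Szemer\'edi \cite{KKS} showed that it is exponentially small. After improvements by Tao and Vu \cite{TV} and by Bourgain, Vu, and Wood \cite{BVW}, Tikhomirov \cite{Tik} found the correct exponential rate. He added to the geometric framework of Rudelson and Vershynin \cite{RV} a method called \emph{inversion of randomness}. Litvak and Tikhomirov \cite{LT} obtained exact asymptotics for sparse Bernoulli matrices.

The proof of Theorem~\ref{thm:exact} in \cite{JSS} has two long components. One extends inversion of randomness to multislices, by tracking averaging sequences and then iterating an $\ell^\infty$ decrement theorem imported from \cite{Tik}. The other is a sharp estimate for almost-constant vectors \cite[Theorem 1.5]{JSS}. It treats the neighborhoods of $e_i$ and $(e_i\pm e_j)/\sqrt2$ separately, and it needs a second inversion theorem and two preliminary least singular value bounds.

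Recently Hu, Song, and Wu \cite{HSW} settled the conjecture for uniform distributions. They prove an inversion theorem by taking an even moment of the high-frequency part of a smoothed concentration function. The order of their moment is about $n/\log n$, and they bound it by classifying and counting approximate linear relations among the frequencies. For sign matrices, Gong \cite{Gong} uses a version of their method in which the coefficients, and the passage to kernel vectors, are Gaussian. These two papers are the closest to Sections~\ref{sec:inversion} and~\ref{sec:incomp}: the high-frequency moment and the Gaussian formulation are found there first. Both concern uniform distributions, and both quote \cite[Theorem 1.5]{JSS} for structured vectors.

\subsection{A common formulation}
Write $p(a)=\PP[\xi=a]$ and, with $a$ ranging over the support of $\xi$, set
\[
\alpha=\sum_a p(a)^2,\qquad \beta=\max_a p(a),\qquad H=-\sum_a p(a)\log p(a).
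\]
Thus $\PP[\mc E_{e_1-e_2}]=\alpha^n$. We have
\begin{equation}\label{eq:gaps}
\beta^2<\alpha<1\qquad\text{and}\qquad e^{-H}\le\alpha.
\end{equation}
The first pair of inequalities holds because $\xi$ has at least two atoms. The last is Jensen's inequality, and it is strict unless $\xi$ is uniform on its support. All the upper bounds above follow from one estimate.

\begin{theorem}\label{thm:main}
For every discrete $\xi$ there is $C_\xi>0$ with the following property. For each $\epsilon\in(0,H)$ there is $c=c(\xi,\epsilon)>0$ such that, for $n$ sufficiently large and every $t\ge0$,
\[
\PP\big[\{s_n(M)\le t/\sqrt n\}\setminus\mc T\big]\le C_\xi\big(t+e^{(\epsilon-H)n}\big)+e^{-cn}\alpha^n.
\]
\end{theorem}

\begin{remark}
We bypass \cite[Theorem 1.5]{JSS} and do not reprove it. Because of the loss $e^{\epsilon n}$, Theorem~\ref{thm:main} does not give the finer result of \cite{HSW} for uniform distributions.
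\end{remark}

\subsection{Overview of the techniques}
The outline is the established one. We split the sphere into compressible and incompressible vectors and reduce to distances, as in \cite{RV}. We sort normal vectors by the scale at which anticoncentration fails, as in \cite{Tik}. We discard boundedly many atypical columns to exploit the gap between $e^{-H}$ and $\alpha$, as in \cite{LT,JSS}. The new steps are the following.

\textbf{Unstructured vectors}: We must show that a random coefficient vector has poor anticoncentration only with superexponentially small probability. Split the coordinates into a large block $I$ and a small block $J$, and let typicality of a column depend on $I$ alone. The coordinates in $J$ then stay independent, so no multislice appears. In the $k$th moment of the high-frequency part, each coordinate of $J$ contributes a factor $O(k^{-1/2})$. The rest of the integrand is nonnegative, so we may restore the low frequencies and undo the Fourier transform. What remains is an ordinary $k$th moment for the block $I$, which a packing argument bounds up to a polynomial factor. The gain $O(k^{-1/2})^{|J|}$ beats any prescribed exponential once $k$ is a large constant. There is no iteration and no counting of relations.

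\textbf{Structured vectors}: A crude net shows that $M$ nearly annihilates a compressible vector with probability at most about $\beta^n$. This is too large, but the probability that both $M$ and $M^{\mathsf T}$ do so is at most about $\beta^{2n}$, which is negligible by \eqref{eq:gaps}. (The same numerical gap is used, in a different argument, in \cite[Section 5.2]{JSS}.) By symmetry we may therefore assume that $M^{\mathsf T}$ does not. The distance argument then applies to \emph{every} vector having more than a constant number of coordinates of size at least $n^{-2}$. For compressible vectors it loses a polynomial factor, which the crude bound pays for. The remaining vectors force an exact dependence among boundedly many columns, and there are only finitely many types of these.

\subsection{Notation}
Let $\Xi$ be the support of $\xi$. Rescaling $\xi$ only changes $C_\xi$, so we assume $\Xi\subseteq[-1,1]$. Let $\Delta\le2$ be the least distance between two points of $\Xi$. We write $\xi_1,\xi_2,\dots$ for independent copies of $\xi$, $\mu^I$ for the law of $(\xi_i)_{i\in I}$, and $x_I$ for the restriction of a vector $x$ to $I\subseteq[n]=\{1,\dots,n\}$. The columns of $M$ are $M^{(1)},\dots,M^{(n)}$. For a real random variable $X$, put $\mc L(X,a)=\sup_z\PP[|X-z|\le a]$.

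The constant $C_\xi$ depends only on $\xi$ and may change between occurrences. Throughout, $n$ is sufficiently large in terms of $\xi$ and the fixed parameters $\epsilon,\delta,K,k,q$. This threshold never depends on $t$ or on the scale $r$.

\subsection{Organization}
Section~\ref{sec:inversion} proves the inversion theorem. Section~\ref{sec:incomp} applies it to normal vectors and handles incompressible vectors. Section~\ref{sec:comp} handles compressible vectors, and Section~\ref{sec:deduction} assembles the proofs.

\section{Inversion of randomness by a fixed moment}\label{sec:inversion}

\subsection{Statement and preliminaries}
Fix $\epsilon\in(0,H)$ and $\delta\in(0,1)$. Put
\[
r_0=e^{(\epsilon-H)n},\qquad \kappa=\frac{\epsilon}{4H},\qquad J=\{1,\dots,\lceil\kappa n\rceil\},\qquad I=[n]\setminus J.
\]

\begin{definition}
A vector $b\in\Xi^n$ is \emph{typical} if $\prod_{i\in I}p(b_i)\le e^{-\epsilon n/2}r_0$. Let $\nu$ be the restriction of $\mu^{[n]}$ to the typical vectors, without renormalization. For $r>0$ and $x\in\R^n$, set
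\[
F_r(x)=\int e^{-|\ip bx|/r}\,d\nu(b).
\]
\end{definition}

The quantity $F_r(x)$ is at most $1$ and is nondecreasing in $r$. Since typicality depends only on $b_I$, we have $\nu=\nu_I\otimes\mu^J$, where $\nu_I$ is a measure on $\Xi^I$ with total mass at most $1$ and with all atoms at most $e^{-\epsilon n/2}r_0$.

Call $x\in\R^n$ \emph{spread} if $\nm x_2\le2$ and $\nm x_1\ge\delta\sqrt n/2$. For such $x$,
\begin{equation}\label{eq:spread}
\#\big\{i:|x_i|\ge\delta/(4\sqrt n)\big\}\ge\delta^2n/64.
\end{equation}
Indeed, if there are $m$ such indices, then $\nm x_1\le2\sqrt m+\delta\sqrt n/4$ by Cauchy--Schwarz. Let $g\in\R^n$ have independent $N(0,1/n)$ coordinates, and let $\gamma$ be its law.

\begin{theorem}\label{thm:inversion}
There is $L_0=L_0(\xi,\delta)\ge1$ such that, for every fixed $K\ge1$, for $n$ sufficiently large and every $r\ge r_0$,
\[
\gamma\{x:\ x\text{ is spread and }F_r(x)>L_0r\}\le e^{-Kn}.
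\]
\end{theorem}

As in \cite[Theorem B]{Tik}, it is essential that $L_0$ does not depend on $K$. We will use the Kolmogorov--L\'evy--Rogozin inequality.

\begin{lemma}[\cite{Rog}]\label{lem:KLR}
If $X_1,\dots,X_m$ are independent real random variables and $0<a_i\le a$, then, for an absolute constant $C$,
\[
\mc L\Big(\sum_iX_i,a\Big)\le Ca\Big(\sum_i\big(1-\mc L(X_i,a_i)\big)a_i^2\Big)^{-1/2}.
\]
\end{lemma}

Let $y\in\R^m$ be nonzero. For $y_i\ne0$, take $X_i=y_i\xi_i$ and $a_i=(\Delta/3)\min(|y_i|,a)$. Then $\mc L(X_i,a_i)\le\beta$, and so
\begin{equation}\label{eq:LO}
\mc L\Big(\sum_iy_i\xi_i,a\Big)\le C_\xi a\Big(\sum_i\min(y_i^2,a^2)\Big)^{-1/2}.
\end{equation}
Taking $a=1$ and summing over unit intervals, we find that every function with $|f(s)|\le B/(1+s^2)$ satisfies
\begin{equation}\label{eq:LOsmooth}
\sup_{z\in\R}\E\Big|f\Big(\sum_iy_i\xi_i-z\Big)\Big|\le C_\xi B\Big(\sum_i\min(y_i^2,1)\Big)^{-1/2}.
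\end{equation}

For the rest of this section, fix $r\ge r_0$ and write
\[
w(s)=e^{-|s|/r},\qquad F^I(x)=\int w(\ip b{x_I})\,d\nu_I(b),\qquad \Lambda=1+4\sqrt n/\Delta.
\]
Note that $0\le w\le1$ and $\int w=2r$.

\subsection{An initial estimate on the large block}

\begin{lemma}\label{lem:rough}
For every fixed integer $k\ge1$ and $n$ sufficiently large, $\E F^I(g)^k\le(\Lambda r)^k$.
\end{lemma}

\begin{proof}
Given $b^1,\dots,b^k\in\Xi^I$, let $h_j$ be the distance from $b^j$ to the span of $b^1,\dots,b^{j-1}$. Conditionally on $\ip{b^1}{g_I},\dots,\ip{b^{j-1}}{g_I}$, the variable $\ip{b^j}{g_I}$ is Gaussian with standard deviation $h_j/\sqrt n$. If $h_j>0$, its conditional density is at most $\sqrt n/(2h_j)$. Hence the conditional expectation of $w(\ip{b^j}{g_I})$ is at most $\min(1,r\sqrt n/h_j)$, which we read as $1$ when $h_j=0$. Expanding the power gives
\begin{equation}\label{eq:expand}
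\E F^I(g)^k\le\int\prod_{j=1}^k\min\Big(1,\frac{r\sqrt n}{h_j}\Big)\,d\nu_I(b^1)\cdots d\nu_I(b^k).
\end{equation}

Let $V\subseteq\R^I$ be a subspace of dimension less than $k$, and consider the points of $\Xi^I$ within distance $\Delta/4$ of $V$. Their projections onto $V$ have norm at most $\sqrt n$ and are at least $\Delta/2$ apart. Comparing volumes in $V$ shows that there are at most $\Lambda^k$ of them. Their total $\nu_I$-mass is therefore at most $\Lambda^ke^{-\epsilon n/2}r_0\le r$, and so
\[
\int\min\Big(1,\frac{r\sqrt n}{\dist(b,V)}\Big)\,d\nu_I(b)\le r+\frac{4r\sqrt n}{\Delta}=\Lambda r.
\]
Use this to integrate out $b^k,b^{k-1},\dots,b^1$ in \eqref{eq:expand}, in that order.
\end{proof}

\subsection{Refining the estimate with the small block}
We have
\[
w(s)=\int_\R e^{\ii\theta s}\rho(\theta)\,d\theta,\qquad\text{where }\rho(\theta)=\frac{r}{\pi(1+r^2\theta^2)}
\]
is a Cauchy probability density. Fix once and for all a smooth, even, compactly supported $\chi\colon\R\to[0,1]$ which equals $1$ on $[-1,1]$. The high-frequency parts of $w$ and $F_r$ are the real functions
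\[
w_{\mathrm{hi}}(s)=\int_\R e^{\ii\theta s}\big(1-\chi(\theta/\sqrt n)\big)\rho(\theta)\,d\theta,\qquad G(x)=\int w_{\mathrm{hi}}(\ip bx)\,d\nu(b).
\]
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:gain}
For every even $k\ge2$, we have $\E G(g)^k\le(C_\xi/\sqrt k)^{|J|}\,\E F^I(g)^k$.
\end{lemma}

\begin{proof}
For $\theta\in\R^k$, define the nonnegative quantities
\[
\Phi(\theta)=\int\exp\Big(-\frac1{2n}\Big\lVert\sum_{j=1}^k\theta_jb^j\Big\rVert_2^2\Big)\,d\nu_I(b^1)\cdots d\nu_I(b^k),\qquad
\psi(\theta)=\E\exp\Big(-\frac1{2n}\Big(\sum_{j=1}^k\theta_j\xi_j\Big)^2\Big).
\]
Expand both $k$th powers, and use $\E e^{\ii\ip yg}=e^{-\nm y_2^2/(2n)}$ and $\nu=\nu_I\otimes\mu^J$. All integrals converge absolutely, and we obtain
\begin{align*}
\E G(g)^k&=\int_{\R^k}\psi(\theta)^{|J|}\,\Phi(\theta)\prod_{j=1}^k\big(1-\chi(\theta_j/\sqrt n)\big)\rho(\theta_j)\,d\theta,\\
\E F^I(g)^k&=\int_{\R^k}\Phi(\theta)\prod_{j=1}^k\rho(\theta_j)\,d\theta.
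\end{align*}
The first integrand vanishes unless $|\theta_j|\ge\sqrt n$ for every $j$. For such $\theta$, applying \eqref{eq:LOsmooth} with $y=\theta/\sqrt n$ and $f(s)=e^{-s^2/2}$ gives $\psi(\theta)\le C_\xi/\sqrt k$. So the first integrand is pointwise at most $(C_\xi/\sqrt k)^{|J|}$ times the second.
\end{proof}

\subsection{Deriving the inversion theorem}

\begin{proof}[Proof of Theorem~\ref{thm:inversion}]
The low frequencies are bounded deterministically. Let $\varphi(s)=\frac1{2\pi}\int e^{\ii\theta s}\chi(\theta)\,d\theta$, a fixed Schwartz function. Then
\[
w(s)-w_{\mathrm{hi}}(s)=\int_\R w(z)\,\sqrt n\,\varphi\big(\sqrt n(s-z)\big)\,dz.
\]
Let $x$ be spread. By \eqref{eq:spread}, $\sum_i\min(nx_i^2,1)\ge\delta^4n/1024$. Using $\nu\le\mu^{[n]}$ and then \eqref{eq:LOsmooth}, we get
\[
|F_r(x)-G(x)|\le2r\sqrt n\,\sup_{z}\E\Big|\varphi\Big(\sum_i\sqrt n\,x_i\xi_i-z\Big)\Big|\le C_\xi\delta^{-2}r.
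\]
Set $L_0=1+C_\xi\delta^{-2}$, with this value of $C_\xi$. Every spread $x$ with $F_r(x)>L_0r$ then has $G(x)>r$.

Choose an even $k=k(\xi,\epsilon,K)$ so large that the factor $C_\xi/\sqrt k$ in Lemma~\ref{lem:gain} is at most $e^{-(K+1)/\kappa}$. By Markov's inequality and Lemmas~\ref{lem:rough} and~\ref{lem:gain},
\[
\PP[G(g)>r]\le r^{-k}\,\E G(g)^k\le e^{-(K+1)n}\Lambda^k\le e^{-Kn}.\qedhere
\]
\end{proof}

\section{Incompressible vectors}\label{sec:incomp}

\subsection{Preliminaries}
It is convenient to measure compressibility by the $\ell^1$ norm.

\begin{definition}
Let $\Comp(\delta)$ be the set of unit vectors $x$ with $\nm x_1\le\delta\sqrt n$, and let $\Incomp(\delta)$ be the set of all other unit vectors. Put $L=\max(9L_0,2/\delta)$. A unit vector $v$ is \emph{unstructured} if $F_r(v)\le Lr$ for every $r\in\{r_0,2r_0,4r_0,\dots\}$.
\end{definition}

The constant $L$ depends only on $\xi$ and $\delta$. Let $v$ be unstructured, let $s\ge0$, and let $r$ be the least of the above scales with $r\ge s$. Then
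\begin{equation}\label{eq:smallball}
\nu\{b:|\ip bv|\le s\}\le eF_r(v)\le 6L(s+r_0).
\end{equation}

\subsection{The structure theorem}
We now pass from Gaussian vectors to normal vectors. The argument is the threshold argument of \cite{Tik}, with an integral in place of a net (compare \cite{Gong}).

\begin{proposition}\label{prop:structure}
There is a positive integer $Q=Q(\xi,\epsilon)$ such that, for $n$ sufficiently large, the following two statements hold together with probability at least $1-r_0$.
\begin{enumerate}
\item[(i)] All but at most $Q$ columns of $M$ are typical.
\item[(ii)] Every $v\in\Incomp(\delta)$ which is orthogonal to $n-1$ of the columns is unstructured.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Step 1: Typical columns.}
A column $b$ is typical when $\sum_{i\in I}-\log p(b_i)\ge(H-\epsilon/2)n$. The summands are independent and bounded, and the sum has mean $H|I|\ge(H-\epsilon/4)n-H$. By Hoeffding's inequality, a column fails to be typical with probability at most $e^{-c_0n}$, where $c_0=c_0(\xi,\epsilon)>0$. Take $Q\ge(H+1)/c_0$. Then (i) fails with probability at most $2^ne^{-c_0Qn}\le r_0/2$.

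\textbf{Step 2: Fixing a scale.}
Suppose that (i) holds and that $v$ violates (ii). There is a set $T$ of $n-Q-1$ indices such that the columns $M^{(j)}$, $j\in T$, are typical and orthogonal to $v$. Since $F_r\le1$, there is a largest $r\in\{r_0,2r_0,\dots\}$ with $F_r(v)>Lr$. It satisfies
\begin{equation}\label{eq:threshold}
r<1/L\le\delta/2,\qquad Lr<F_r(v)\le F_{2r}(v)\le2Lr.
\end{equation}
There are at most $2^n$ choices of $T$ and at most $C_\xi n$ choices of $r$. We fix $T$ and $r$ and bound the probability that such a $v$ exists. Define the deterministic set
\[
D=\{x:\ x\text{ is spread and }L_0r<F_r(x)\le18Lr\}
\]
and the random variable
\[
Z=\int_D\prod_{j\in T}\Big(\mathbf 1[M^{(j)}\text{ is typical}]\,e^{-|\ip{M^{(j)}}x|/r}\Big)\,d\gamma(x).
\]
By the independence of the columns and Theorem~\ref{thm:inversion}, for any fixed $K$,
\begin{equation}\label{eq:EZ}
\E Z=\int_DF_r(x)^{|T|}\,d\gamma(x)\le(18Lr)^{n-Q-1}e^{-Kn}.
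\end{equation}

\textbf{Step 3: If $v$ exists, then $Z\ge(e^{-6}r)^n$.}
Fix $M$ and $v$ as in Step 2, and let $u$ be uniform on the cube $[-n^{-1/2},n^{-1/2}]^n$. For every $b\in\Xi^n$ we have $\E|\ip bu|\le1$. Since $\sinh(s)/s\le e^{s^2/6}$, we also have $\E e^{|\ip bu|}\le2e^{1/6}<3$. Let $\nu_v$ be the probability measure with density $e^{-|\ip bv|/r}/F_r(v)$ with respect to $\nu$. By Markov's inequality, with probability at least $1/3$ we have both
\[
Y(u):=\int e^{|\ip bu|}\,d\nu_v(b)\le9\qquad\text{and}\qquad\sum_{j\in T}|\ip{M^{(j)}}u|\le3n.
\]
Take such a $u$, and put $x=v+ru$. Then $\nm x_2\le1+r$ and $\nm x_1\ge(\delta-r)\sqrt n$, so $x$ is spread. Jensen's inequality and the triangle inequality give
\[
\frac1{Y(u)}\le\int e^{-|\ip bu|}\,d\nu_v(b)\le\frac{F_r(x)}{F_r(v)}\le Y(u).
\]
Together with \eqref{eq:threshold} and $L\ge9L_0$, this shows that $x\in D$.

At each of these points $x$, the product in the definition of $Z$ is at least $e^{-3n}$, because $v$ is orthogonal to the columns indexed by $T$. The density of $\gamma$ at $x$ is at least $(n/2\pi)^{n/2}e^{-2n}$, and these points fill a set of volume at least $\frac13(2r/\sqrt n)^n$. Therefore
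\[
Z\ge\frac13\Big(\frac{2r}{\sqrt{2\pi}}\Big)^ne^{-5n}\ge(e^{-6}r)^n.
\]

\textbf{Step 4: Conclusion.}
By \eqref{eq:EZ}, Markov's inequality, and $r\ge e^{-Hn}$,
\[
\PP[Z\ge(e^{-6}r)^n]\le(18e^6L)^n\,e^{(Q+1)Hn}\,e^{-Kn}.
\]
Neither $L$ nor $Q$ depends on $K$. We may thus choose $K$ so large that the sum of these bounds over $T$ and $r$ is at most $r_0/2$.
\end{proof}

\subsection{Invertibility via distance}
Let $\mc G$ be the event that (i) and (ii) hold, and put
\[
\Cr=\{\exists x\in\Comp(\delta):\nm{Mx}_2\le1\},\qquad
\Cl=\{\exists x\in\Comp(\delta):\nm{M^{\mathsf T}x}_2\le1\}.
\]
For each $j$, choose a unit vector $v^j$ orthogonal to the columns other than $M^{(j)}$, as a function of those columns only. For $s\ge0$, define
\[
\mc A_j(s)=\big\{M^{(j)}\text{ is typical},\ v^j\text{ is unstructured},\ |\ip{M^{(j)}}{v^j}|\le s\big\}.
\]
The following form of the distance argument of \cite{RV} will serve for both parts of the sphere.

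\begin{lemma}\label{lem:distance}
Let $j\in[n]$ and $0\le s\le1$.
\begin{enumerate}
\item[(a)] Suppose that $\mc G\setminus\Cl$ occurs, that $M^{(j)}$ is typical, and that $\nm{Mx}_2\le s|x_j|$ for some $x$ with $x_j\ne0$. Then $\mc A_j(s)$ occurs.
\item[(b)] If $\mc F$ is determined by the columns other than $M^{(j)}$, then $\PP[\mc A_j(s)\cap\mc F]\le6L(s+r_0)\PP[\mc F]$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), we have $x_j\ip{M^{(j)}}{v^j}=\ip{Mx}{v^j}$, so $\nm{M^{\mathsf T}v^j}_2=|\ip{M^{(j)}}{v^j}|\le s\le1$. Since $\Cl$ fails, $v^j\in\Incomp(\delta)$. Since $\mc G$ holds, $v^j$ is unstructured. For (b), condition on the other columns and apply \eqref{eq:smallball}.
\end{proof}

\begin{proposition}\label{prop:incomp}
There is $C=C(\xi,\delta)$ such that, for $n$ sufficiently large and $0\le t\le\delta/4$,
\[
\PP\big[(\mc G\setminus\Cl)\cap\{\exists x\in\Incomp(\delta):\nm{Mx}_2\le t/\sqrt n\}\big]\le C(t+r_0).
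\]
\end{proposition}

\begin{proof}
On this event $x$ is spread. By \eqref{eq:spread}, at least $\delta^2n/64-Q\ge\delta^2n/128$ indices $j$ have $|x_j|\ge\delta/(4\sqrt n)$ and $M^{(j)}$ typical. By Lemma~\ref{lem:distance}(a), $\mc A_j(4t/\delta)$ occurs for each of them. By Lemma~\ref{lem:distance}(b), the expected number of $j$ for which $\mc A_j(4t/\delta)$ occurs is at most $6Ln(4t/\delta+r_0)$. Markov's inequality completes the proof.
\end{proof}

\section{Compressible vectors}\label{sec:comp}

\subsection{A crude estimate on both sides}
We now choose $\delta$. The net below comes from random rounding, which needs no bound on the operator norm, as in Livshyts \cite{Liv}. For the $\ell^1$ ball it is a form of Maurey's empirical method \cite{Pis}. The bound for a fixed vector is standard; compare \cite[Section 3]{Tik}.

\begin{proposition}\label{prop:crude}
Let $\beta_1=(\beta+\sqrt\alpha)/2$, so that $\beta<\beta_1<\sqrt\alpha$. There is $\delta=\delta(\xi)\in(0,1)$ such that the following hold for $n$ sufficiently large.
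\begin{enumerate}
\item[(a)] $\PP[\Cr]\le\beta_1^n$ and $\PP[\Cr\cap\Cl]\le\beta_1^{2n}$.
\item[(b)] For each $j$ there is an event $\mc C_j$, determined by the columns other than $M^{(j)}$, with $\PP[\mc C_j]\le\beta_1^n$, which occurs whenever some $x\in\Comp(\delta)$ has $\nm{Mx}_2\le1$ and $|x_j|\le\sqrt\delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\delta=\tau^2$, where $\tau\in(0,1/4)$ will be chosen in terms of $\xi$. Put
\[
\mc N=\big\{y\in(\tau/\sqrt n)\Z^n:\ \nm y_1\le2\tau^2\sqrt n,\ \nm y_2\ge1/2\big\}.
\]
Each $y\in\mc N$ is a sum of at most $m=\lfloor2\tau n\rfloor$ vectors of the form $\pm(\tau/\sqrt n)e_i$. Hence $|\supp y|\le2\tau n$ and $|\mc N|\le\binom{2n+m}{m}\le(4/\tau)^{2\tau n}$.

\textbf{Step 1: Rounding.}
Suppose that $x\in\Comp(\delta)$, $\nm{Mx}_2\le1$, and $|x_j|\le\tau$. We claim that
\begin{equation}\label{eq:round}
\text{some }y\in\mc N\text{ has }y_j=0\text{ and }\nm{My}_2\le3\tau\sqrt n.
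\end{equation}
Let $x'=x-x_je_j$. Obtain $y$ by rounding the coordinates of $x'$ independently up or down to the nearest multiples of $\tau/\sqrt n$, with probabilities chosen so that $\E y=x'$. Then always $y_j=0$ and $\nm y_2\ge1-2\tau\ge1/2$. No coordinate crosses zero, so $\E\nm y_1=\nm{x'}_1\le\tau^2\sqrt n$. Also
\[
\E\nm{M(y-x')}_2^2=\sum_i\operatorname{Var}(y_i)\nm{M^{(i)}}_2^2\le\tau^2n/4.
\]
By Markov's inequality, with probability at least $1/4$ we have both $y\in\mc N$ and $\nm{M(y-x')}_2\le\tau\sqrt n$. Since $\nm{Mx'}_2\le1+\tau\sqrt n\le2\tau\sqrt n$, this proves \eqref{eq:round}.

\textbf{Step 2: A fixed vector.}
Let $a=\beta/(2C_\xi)$, with $C_\xi$ as in \eqref{eq:LO}, and let $\sigma=a\Delta/3\le a$. Whenever $\nm y_2\ge1/2$, we have $\mc L(\sum_iy_i\xi_i,\sigma)\le\beta$. Indeed, if $\nm y_\infty\le a$ this follows from \eqref{eq:LO}, and if $|y_i|>a$ it follows by conditioning on all the variables except $\xi_i$.

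Let $A$ consist of a fixed set of at least $(1-2\tau)n$ rows of $M$. If $\tau$ is small enough that $\beta+e^{-\sigma^2/\tau}\le1$, then for $y\in\mc N$,
\[
\PP[\nm{Ay}_2\le3\tau\sqrt n]\le e^{9\tau n}\,\E e^{-\nm{Ay}_2^2/\tau}\le e^{9\tau n}\big(\beta+e^{-\sigma^2/\tau}\big)^{(1-2\tau)n}.
\]
As $\tau\to0$, the quantity $(4/\tau)^{2\tau}e^{9\tau}(\beta+e^{-\sigma^2/\tau})^{1-2\tau}$ tends to $\beta$. So we can fix $\tau=\tau(\xi)$ for which
\begin{equation}\label{eq:fixed}
\PP[\nm{Ay}_2\le3\tau\sqrt n]\le\beta_1^n/|\mc N|\qquad(y\in\mc N).
\end{equation}

\textbf{Step 3: Union bounds.}
Let $\mc C_j$ be the event \eqref{eq:round}. It does not involve $M^{(j)}$, and \eqref{eq:fixed} gives (b). Every unit vector has a coordinate of size at most $n^{-1/2}\le\tau$. So on $\Cr$ some $y\in\mc N$ has $\nm{My}_2\le3\tau\sqrt n$, and $\PP[\Cr]\le\beta_1^n$ follows.

Similarly, on $\Cl$ some $y'\in\mc N$ has $\nm{M^{\mathsf T}y'}_2\le3\tau\sqrt n$. Fix $y,y'\in\mc N$, and let $A$ consist of the rows of $M$ indexed outside $\supp y'$. Then $\nm{Ay}_2\le\nm{My}_2$, and $Ay$ is independent of $M^{\mathsf T}y'$. By \eqref{eq:fixed}, applied to $A$ and to $M^{\mathsf T}$, the pair $(y,y')$ contributes at most $\beta_1^{2n}/|\mc N|^2$ to $\PP[\Cr\cap\Cl]$. Summing over pairs proves (a).
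\end{proof}

From now on $\delta$ has this value. In particular, $L$ and the constant in Proposition~\ref{prop:incomp} depend only on $\xi$.

\subsection{Boundedly many columns}
The event $\mc T$ enters through the next lemma. Its Cauchy--Schwarz step is the qualitative core of \cite[Proposition 5.2]{JSS}; see also \cite[Section 3]{HSW}. Here it is applied to finitely many vectors, so no stability version is needed.

\begin{lemma}\label{lem:few}
For every fixed $q\ge2$ there are $c_1,c_2>0$, depending on $\xi$ and $q$, such that the event
\[
\mc S=\{\nm{Mx}_2\ge c_1\nm x_2\text{ for all }x\text{ with }|\supp x|\le q\}
\]
satisfies $\PP[\mc S^c\setminus\mc T]\le e^{-c_2n}\alpha^n$ for $n$ sufficiently large.
\end{lemma}

\begin{proof}
Let $A$ be an $n\times q$ submatrix of $M$, and let $R\subseteq\Xi^q$ be its set of distinct rows. The possibilities for $R$ form a finite list which does not depend on $n$. If $R$ spans $\R^q$, then $\nm{Ax}_2^2\ge\sum_{b\in R}\ip bx^2\ge c_1^2\nm x_2^2$, with $c_1>0$ uniform over the list. For every $R$ that does not span, fix a nonzero $z_R\in\R^q$ orthogonal to $R$.

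On $\mc S^c\setminus\mc T$, one of the at most $n^q$ submatrices $A$ satisfies $Az=0$ for one of the finitely many vectors $z=z_R$. This $z$ is not a multiple of any $e_i$ or $e_i\pm e_j$, since $\mc T$ fails. As the rows of $A$ are independent, it suffices to prove for every such $z$ that
\begin{equation}\label{eq:strict}
\PP\Big[\sum_iz_i\xi_i=0\Big]<\alpha.
\end{equation}

We may assume $z_1,z_2\ne0$. For $s\in\R$, the probability $\PP[z_1\xi_1+z_2\xi_2=s]$ is the inner product of the mass functions of $z_1\xi$ and $s-z_2\xi$. Both have $\ell^2$ norm $\sqrt\alpha$. So this probability is at most $\alpha$, with equality only if the two laws coincide. Comparing variances and means, equality forces
\[
|z_1|=|z_2|\qquad\text{and}\qquad s=(z_1+z_2)\E\xi.
\]
Now condition on $s=-\sum_{i\ge3}z_i\xi_i$. If $z$ has exactly two nonzero coordinates, the first condition fails by assumption. If it has more, then $s$ is non-constant, and the second condition fails with positive probability. This proves \eqref{eq:strict}.
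\end{proof}

\subsection{Invertibility on compressible vectors}
Let $\mc S$ be the event of Lemma~\ref{lem:few} with $q=Q+\lceil1/\delta\rceil$.

\begin{proposition}\label{prop:comp}
For $n$ sufficiently large and $0\le t\le1$,
\[
\PP\big[\mc S\cap(\mc G\setminus\Cl)\cap\{\exists x\in\Comp(\delta):\nm{Mx}_2\le t/\sqrt n\}\big]\le t+r_0.
\]
\end{proposition}

\begin{proof}
The event is contained in $\Cr$, which has probability at most $\beta_1^n\le n^{-2}$. So we may assume $t\le n^{-2}$.

Suppose that the event occurs, with witness $x$. Then more than $q$ coordinates of $x$ have size at least $n^{-2}$. Otherwise we could write $x=x'+x''$ with $|\supp x'|\le q$ and $\nm{x''}_2\le n^{-3/2}$. The entries of $M$ lie in $[-1,1]$, so $\nm{Mx''}_2\le n\nm{x''}_2$, and $\mc S$ would give $\nm{Mx}_2\ge c_1/2-n^{-1/2}>t/\sqrt n$.

At most $1/\delta$ coordinates of $x$ exceed $\sqrt\delta$ in size, and at most $Q$ columns are not typical. Hence some $j$ has $n^{-2}\le|x_j|\le\sqrt\delta$ and $M^{(j)}$ typical. For this $j$, the event $\mc A_j(n^2t)$ occurs by Lemma~\ref{lem:distance}(a), and $\mc C_j$ occurs by Proposition~\ref{prop:crude}(b). By Lemma~\ref{lem:distance}(b), the probability in question is at most
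\[
\sum_{j=1}^n\PP[\mc A_j(n^2t)\cap\mc C_j]\le6Ln\beta_1^n(n^2t+r_0)\le t+r_0.\qedhere
\]
\end{proof}

\section{Deduction of the main results}\label{sec:deduction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By taking $C_\xi\ge4/\delta$, we may assume $t\le\delta/4$. Let $\mc B=\{s_n(M)\le t/\sqrt n\}\setminus\mc T$. Transposition preserves both $\mc B$ and the law of $M$, and it exchanges $\Cl$ with $\Cr$. Therefore
\[
\PP[\mc B]\le\PP[\Cl\cap\Cr]+2\PP[\mc B\setminus\Cl].
\]
The event $\mc B\setminus\Cl$ is covered by $\mc G^c$, $\mc S^c\setminus\mc T$, and the events in Propositions~\ref{prop:incomp} and~\ref{prop:comp}. Using also Proposition~\ref{prop:structure}, Proposition~\ref{prop:crude}(a), and Lemma~\ref{lem:few}, we get
\[
\PP[\mc B]\le\beta_1^{2n}+2\big(r_0+e^{-c_2n}\alpha^n+(C+1)(t+r_0)\big).
\]
The theorem follows, since $\beta_1^2<\alpha$ and $C$ depends only on $\xi$.
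\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:exact} and~\ref{thm:approx}]
In both cases we add \eqref{eq:trivial} to the bound of Theorem~\ref{thm:main}.

If $\xi$ is not uniform on its support, choose $\epsilon=\epsilon(\xi)\in(0,H)$ with $e^{\epsilon-H}<\alpha$. The bound of Theorem~\ref{thm:main} is then $C_\xi t+O(e^{-c_\xi n})\PP[\mc E_{e_1-e_2}]$, which gives Theorem~\ref{thm:exact}.

For general $\xi$, choose $\epsilon\in(0,H)$ with $e^\epsilon<1+\eta$. Cauchy--Schwarz gives $\PP[\mc E_{e_1+e_2}]\le\alpha^n$, and $e^{-H}\le\alpha$ by \eqref{eq:gaps}. So the terms other than $C_\xi t+2n\PP[\mc E_{e_1}]$ total at most $(2n^2+C_\xi e^{\epsilon n})\alpha^n\le(1+\eta)^n\alpha^n$. This gives Theorem~\ref{thm:approx}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
The upper bound is Theorem~\ref{thm:exact} with $t=0$. For the lower bound, write $\mc T$ as the union of the $2n^2$ events $\{Mz=0\}$ and $\{M^{\mathsf T}z=0\}$, where $z$ is some $e_i$ or some $e_i\pm e_j$ with $i<j$. Their probabilities sum to the right side of \eqref{eq:trivial}.

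Any two of them occur together with probability at most $\beta^{2n-2}$. Indeed, for $z\ne z'$ the equations $Mz=Mz'=0$ determine two entries of each row from the others, and the same applies to $M^{\mathsf T}$. In the mixed case, $\{M^{\mathsf T}z'=0\}$ has probability at most $\beta^n$ and involves at most two rows, while each other row is orthogonal to $z$ with probability at most $\beta$.

By the Bonferroni inequality, the two sides of \eqref{eq:trivial} differ by at most $2n^4\beta^{2n-2}$. By \eqref{eq:gaps}, this is exponentially smaller than $\alpha^n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BVW} J. Bourgain, V. H. Vu, and P. M. Wood, \emph{On the singularity probability of discrete random matrices}, J. Funct. Anal. \textbf{258} (2010), 559--603.

\bibitem{Gong} S. Gong, \emph{The Spielman--Teng bound with the optimal exponential rate}, arXiv:2612.05941.

\bibitem{HSW} X. Hu, Z. Song, and X. Wu, \emph{Sharp singularity asymptotics for discrete random matrices}, arXiv:2609.39463.

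\bibitem{JSS} V. Jain, A. Sah, and M. Sawhney, \emph{Singularity of discrete random matrices}, Geom. Funct. Anal. \textbf{31} (2021), 1160--1218. Numbering refers to arXiv:2010.06554.

\bibitem{KKS} J. Kahn, J. Koml\'os, and E. Szemer\'edi, \emph{On the probability that a random $\pm1$-matrix is singular}, J. Amer. Math. Soc. \textbf{8} (1995), 223--240.

\bibitem{Kom} J. Koml\'os, \emph{On the determinant of $(0,1)$ matrices}, Studia Sci. Math. Hungar. \textbf{2} (1967), 7--21.

\bibitem{LT} A. E. Litvak and K. E. Tikhomirov, \emph{Singularity of sparse Bernoulli matrices}, Duke Math. J. \textbf{171} (2022), 1135--1233.

\bibitem{Liv} G. V. Livshyts, \emph{The smallest singular value of heavy-tailed not necessarily i.i.d.\ random matrices via random rounding}, J. Anal. Math. \textbf{145} (2021), 257--306.

\bibitem{Pis} G. Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B. Maurey}, S\'eminaire d'Analyse Fonctionnelle 1980--1981, Exp. No. 5, \'Ecole Polytechnique, Palaiseau, 1981.

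\bibitem{Rog} B. A. Rogozin, \emph{On the increase of dispersion of sums of independent random variables}, Teor. Verojatnost. i Primenen. \textbf{6} (1961), 106--108.

\bibitem{RV} M. Rudelson and R. Vershynin, \emph{The Littlewood--Offord problem and invertibility of random matrices}, Adv. Math. \textbf{218} (2008), 600--633.

\bibitem{TV} T. Tao and V. Vu, \emph{On the singularity probability of random Bernoulli matrices}, J. Amer. Math. Soc. \textbf{20} (2007), 603--628.

\bibitem{Tik} K. Tikhomirov, \emph{Singularity of random Bernoulli matrices}, Ann. of Math. (2) \textbf{191} (2020), 593--634.

\end{thebibliography}

\end{document}
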